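# Smooth embeddings of solenoids in codimension two, and an obstruction from expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every solenoid over a torus is a minimal set of a volume-preserving, distal $C^\infty$ foliation of codimension two. The same holds for the pro-$p$ and prosolvable solenoids of a hyperbolic surface, which disproves a conjecture of Clark and Hurder. Sullivan's universal hyperbolic solenoid is a minimal set of a $C^1$ foliation of codimension two. In contrast, a solenoid defined by an expanding tower embeds in no $C^1$ foliation of any codimension. Embeddability is not determined by the base and the fibre group.

## 1. Introduction

Let $M$ be a closed connected smooth $n$-manifold and let $\Gamma=\pi_1M$. Covers are pointed and connected unless stated otherwise. A strictly decreasing chain $\Gamma=\Gamma_0>\Gamma_1>\cdots$ of finite-index subgroups defines a *presentation* $M=M_0\leftarrow M_1\leftarrow\cdots$ and a *solenoid* $\mathcal S=\varprojlim M_\ell$.

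The solenoid is a bundle over $M$ with fibre $X=\varprojlim\Gamma/\Gamma_\ell$. Its leaves are its path components, and each leaf is dense. If all $\Gamma_\ell$ are normal, then $\mathcal S$ is a *McCord solenoid* and $X$ is a profinite group. Two chains are *equivalent* if every term of each contains a term of the other. Equivalent chains give solenoids that are homeomorphic over $M$.

Let $D$ be the closed unit ball of $\mathbb R^q$. A *$C^r$ plug of codimension $q$* for $\mathcal S$ is a $C^r$ foliation of $M\times D$, with $n$-dimensional leaves transverse to the balls $\{y\}\times D$, such that:

1. it is the product foliation near the boundary, $M\times\{0\}$ is a leaf, and the holonomy preserves Lebesgue measure;
2. it has a minimal set homeomorphic to $\mathcal S$ over $M$;
3. this set is the intersection of nested saturated tubes around compact leaves $L_j$.

The plug *embeds the presentation* if the tube projections $L_{j+1}\to L_j$ can be taken to be the given covers $M_{j+1}\to M_j$. It is *distal* if any two distinct points of $D$ stay a positive distance apart under holonomy. We say that $\mathcal S$ has *$C^r$-small plugs* if the holonomy maps of a finite generating set can be made arbitrarily $C^r$-close to the identity.

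A plug extends by the product foliation to the closed manifold $M\times S^q$. Plugs also pull back under smooth $\pi_1$-surjective maps $M'\to M$.

### Previous results

One-dimensional solenoids occur as minimal sets of smooth flows; see for example [MM]. Clark and Fokkink [CF] excluded codimension one and obtained embeddings in $C^0$ foliations of codimension $q\ge2$. The best differentiable results I know in higher dimensions are those of Clark and Hurder [CH]:

* Every presentation over $\mathbb T^k$ embeds in a $C^0$ plug if $q\ge 2k$ (Theorem 2.1).
* If $q\ge2k$, a sub-presentation satisfying a summability condition embeds in a $C^1$ plug (Theorem 2.2). A stronger growth condition gives $C^\infty$ (Proposition 8.6).
* If $b_1(M)>0$, then *some* solenoids over $M$, with abelian fibre, have $C^\infty$-small plugs of codimension two (Theorem 2.3).

They ask whether every toral solenoid embeds smoothly, whether its regularity can be limited, and whether it embeds in codimension two (Questions 9.2–9.4). They ask whether every McCord solenoid embeds in a $C^1$ foliation, and whether its fibre decides this (Question 9.5). They conjecture that the fibre of a McCord solenoid in a $C^2$ foliation has an open abelian subgroup (Conjecture 9.6).

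Hurder [H] later used a fusion construction to produce minimal laminations that are not minimal sets of $C^1$ foliations. I know of no earlier solenoid with this property.

### New results

**Theorem A.** *Let $\mathcal S$ be any solenoid over $\mathbb T^k$, and let $q\ge2$.*

*(a) $\mathcal S$ has a distal $C^\infty$ plug of codimension $q$. These plugs can be taken $C^\infty$-small if $\mathbb Z^k/\bigcap_\ell\Gamma_\ell$ is torsion-free, which can always be arranged by discarding finitely many terms of the presentation.*

*(b) The whole given presentation embeds in a distal $C^1$ plug of codimension $q$.*

*(c) If $q\ge2k$, a sub-presentation embeds in a distal $C^\infty$ plug.*

Part (a) removes the hypothesis of [CH, Theorem 2.2], raises $C^1$ to $C^\infty$, and lowers the codimension needed to embed $\mathcal S$ from $2k$ to the optimal value $2$. It settles Questions 9.2–9.4. Part (b) implies both Theorems 2.1 and 2.2 of [CH].

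**Theorem B.** *Suppose $b_1(M)>0$. For any integers $n_\ell\ge2$, define*
$$\Gamma_{\ell+1}=\bigcap_{\varphi\in\operatorname{Hom}(\Gamma_\ell,\mathbb Z)}\varphi^{-1}(n_\ell\mathbb Z).$$
*The resulting McCord solenoid has distal $C^\infty$-small plugs in every codimension $q\geq 2$.*

Let $\Sigma$ be a closed orientable surface of genus at least two. For $M=\Sigma$, the choice $n_\ell=p$ with $p$ prime gives as fibre the pro-$p$ completion of $\pi_1\Sigma$. The choice $n_\ell=(\ell+2)!$ gives its prosolvable completion. Both groups map onto a free pro-$p$ group of rank two, so neither has an open abelian subgroup. **Thus Conjecture 9.6 is false**, already for $C^\infty$ foliations of $\Sigma\times S^2$.

Sullivan's *universal solenoid* [S] is the inverse limit of all finite covers of $\Sigma$.

**Theorem C.** *(a) The universal solenoid of $\Sigma$ has $C^1$-small plugs of codimension two.*

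*(b) If a solenoid over any base has $C^2$-small plugs of some fixed codimension, then $\Gamma$ acts on every $\Gamma/\Gamma_\ell$ through a solvable group.*

So the prosolvable solenoid is the largest solenoid over $\Sigma$ with $C^2$-small plugs.

Call a chain *expanding* if its Schreier graphs form an expander family. That is, for some finite generating set $S$ and some $h>0$,
$$\sum_{s\in S}|sA\,\triangle\,A|\ge h|A|$$
for all $\ell$ and all $A\subset\Gamma/\Gamma_\ell$ containing at most half of the points.

**Theorem D.** *Let $\mathcal S$ be defined by an expanding chain, not necessarily normal. Let $\mathcal F$ be a $C^1$ foliation with $n$-dimensional leaves, of any codimension, on any manifold. Then no continuous injection of $\mathcal S$ into that manifold maps leaves into leaves of $\mathcal F$.*

If $\Gamma$ has property (T), every chain is expanding. Every $\Sigma$ also carries an expanding normal chain: map $\pi_1\Sigma$ onto a rank-two free subgroup of finite index in $SL_2(\mathbb Z)$, pull back the congruence subgroups of level $3^\ell$, and apply Selberg's theorem. See [L] for both facts. Hence the first part of Question 9.5 has a negative answer. So does the second part.

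**Theorem E.** *There are two McCord solenoids over the same closed surface, with isomorphic fibre groups, such that one has a $C^\infty$ plug of codimension two and the other embeds in no $C^1$ foliation.*

The rotation step in §2 is the one used in [CH]. Choosing each perturbation small after the previous coordinates are fixed follows Anosov and Katok [AK]. The main new ingredients are Lemma 4, Lemma 6 and Proposition 7.

## 2. Steps and their limits

Give $M$ a Riemannian metric and lift it to all covers. A *step* over a closed manifold $N$ consists of the following data.

* A smooth family of linear maps $\Theta(y,u):T_yN\to\mathbb R^q$, for $(y,u)\in N\times D$. It is divergence-free in $u$, it vanishes at $u=0$ and near $\partial D$, and the plane field $du=\Theta$ is integrable.
* A finite cover $p:N'\to N$, possibly of degree one.
* A smooth embedding $\psi:N'\times D\to N\times(\operatorname{int}D\setminus\{0\})$ that maps each $N'\times\{u\}$ onto a leaf and has the form
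$$\psi(y,u)=\big(p(y),\,a(y)+\rho R(y)u\big),\qquad 0<\rho\le\tfrac12,\quad R(y)\in SO(q).$$

The image of $\psi$ is the *tube* of the step.

If $(\Theta',p',\psi')$ is a step over $N'$, the *composite* is the step $(\Theta+\psi_*\Theta',\,pp',\,\psi\psi')$. Here $\psi_*\Theta'$ equals $\rho R(y)\Theta'(y,u)$ at $\psi(y,u)$, and is zero outside the tube. Its foliation is obtained by replacing the product foliation in the tube with the foliation of $\Theta'$.

Consider successive steps $(\Theta_j,p_j,\psi_j)$ over $M=N_0\leftarrow N_1\leftarrow\cdots$, with total degree tending to infinity. Let $\Omega_j$ and $\Psi_j$ be the form and the embedding of the composite of the first $j$ steps, with $\Omega_0=0$ and $\Psi_0=\mathrm{id}$. Put $U_j=\Psi_j(N_j\times D)$. Then
$$\Omega_{j+1}-\Omega_j=(\Psi_j)_*\Theta_j, \tag{1}$$
and this form is supported in $U_j$.

**Lemma 1.** *If $\Omega_j$ and $D_u\Omega_j$ converge uniformly, the limit $\Omega$ defines a $C^1$ plug that embeds the tower $(N_j)$. If $\Omega$ is smooth, the plug is smooth.*

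*Proof.* Over a coordinate ball of $M$, let $h_j(y,\cdot)$ be parallel transport for $\Omega_j$ along the radius from the centre to $y$. Apply Gronwall's inequality to the transport equation and its variational equation. It shows that $h_j$ and $D_uh_j$ converge uniformly, and that each limit $h(y,\cdot)$ is a volume-preserving diffeomorphism of $D$. By integrability, $d_yh_j=\Omega_j(y,h_j)$, which also converges uniformly. So $(y,u)\mapsto(y,h(y,u))$ is a $C^1$ foliation chart for $du=\Omega$. It is smooth if $\Omega$ is.

The tube $U_j$ and its core $L_j=\Psi_j(N_j\times\{0\})$ are invariant under transport for every $\Omega_i$ with $i\ge j$, hence also for $\Omega$. The balls $\Psi_j(\{y\}\times D)$, for $y\in N_j$, are disjoint and have radius at most $2^{-j}$. Therefore
$$(y_j)\longmapsto\lim_j\Psi_j(y_j,0)$$
is a homeomorphism over $M$ from $\varprojlim N_j$ onto $\bigcap U_j$. It carries lifts of paths to leafwise lifts, so it carries leaves onto leaves. Its image is therefore a minimal set. ∎

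### Rotation steps

Let $2d\le q$. For $\theta\in\mathbb R^d/\mathbb Z^d$, let $e^{J\theta}\in SO(q)$ rotate the $i$-th coordinate plane by $2\pi\theta_i$; here $J:\mathbb R^d\to\mathfrak{so}(q)$ is linear. Fix a smooth function $\beta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$.

For a closed $\mathbb R^d$-valued one-form $\omega$ on $N$, put
$$\Theta_\omega(y,u)=\beta(|u|)\,J(\omega_y)\,u .$$
Where $\omega=dt$, the leaves are $u=e^{\beta(|u_0|)Jt}u_0$. So $\Theta_\omega$ is integrable. It is also divergence-free.

Suppose that $\omega$ has rational periods. Let $p:N'\to N$ be the cover with group $\{\gamma:\int_\gamma\omega\in\mathbb Z^d\}$. Then $p^*\omega=d\theta$ for a map $\theta:N'\to\mathbb R^d/\mathbb Z^d$ that is injective on each fibre of $p$. Choose $b$ with $|b|=\frac14$ and with nonzero component in each of the $d$ planes. For small $\rho<\frac14$,
$$\psi(y,u)=\big(p(y),\,e^{J\theta(y)}(b+\rho u)\big)$$
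is an embedding. This defines the *rotation step* of $\omega$. We take $d=1$ except in the proof of Theorem A(c).

The form $\Theta_\omega$ is linear in $\omega$ and does not depend on $\rho$. By (1), this gives:

> **(∗)** Fix the first $j$ steps and a finite-dimensional space of closed forms on $N_j$. Then $\Omega_{j+1}-\Omega_j\to0$ in $C^\infty$ as $\omega\to0$ in that space.

**Lemma 2.** *If every step in Lemma 1 is a composite of rotation steps, the plug is distal.*

*Proof.* Number the rotation steps individually. Given two distinct points of $\{y\}\times D$, let $j$ be maximal such that they lie in a common ball of $U_j$. Under holonomy they remain in a common ball of $U_j$. The map $\Psi_j$ is a similarity of fixed ratio on each ball, so we may use its coordinates $u,u'$. Outside $U_{j+1}$, points move according to $\Theta_j$.

If both points lie in $U_{j+1}$, they stay in different balls of $U_{j+1}$, and these are uniformly separated. If neither does, then $|u|$ and $|u'|$ are preserved, and so is $|u-u'|$ when $|u|=|u'|$.

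Suppose finally that only $u'$ lies in $U_{j+1}$. If $|u|\le\frac12$, then $u$ and the ball containing $u'$ rotate rigidly together. Otherwise $|u|>\frac12$ is constant, while $|u'|\le\frac12$. ∎

### Slow covers

Call a cover *$\varepsilon$-slow* if it is the cover of a step with $R\equiv I$ and $\|D_u\Theta\|_\infty\le\varepsilon$.

**Lemma 3.**

*(i) A composite of $\varepsilon$-slow covers is $\varepsilon$-slow.*

*(ii) Each component of the pullback of an $\varepsilon$-slow cover by a smooth $\lambda$-Lipschitz map is $\lambda\varepsilon$-slow.*

*(iii) The cover defined by a closed real one-form $\omega$ with rational periods is $c_0\|\omega\|_\infty$-slow, where $c_0$ depends only on $\beta$.*

*(iv) If $N_{j+1}\to N_j$ is $\varepsilon_j$-slow and $\varepsilon_j\to0$, the tower embeds in a $C^1$ plug with $\|\Omega\|_\infty,\|D_u\Omega\|_\infty\le\sup_j\varepsilon_j$.*

*Proof.* If $R\equiv I$, then $\Theta=da$ on the tube, so $D_u\Theta=0$ there. The derivative $D_u(\psi_*\Theta')$ vanishes off the tube and has the same norm as $D_u\Theta'$. This proves (i). For (ii), pull back the step.

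For (iii), follow the rotation step of $\omega$ by the rotation step of $-p^*\omega$. The second step has degree one, and we use $-\theta$ as its primitive. The composite has $R=e^{J\theta}e^{-J\theta}=I$. Each of the two steps contributes at most a constant times $\|\omega\|_\infty$ to the derivative.

For (iv), the argument for (i) gives $\|D_u(\Omega_i-\Omega_j)\|_\infty\le\sup_{l\ge j}\varepsilon_l$ for $i>j$. All these forms vanish at $u=0$, so the same bound holds for $\Omega_i-\Omega_j$. Apply Lemma 1. ∎

## 3. Smooth plugs: Theorems A and B

To use (∗) we need small forms. A prescribed character need not be small, and it need not even be a multiple of one small available character. The next lemma shows that two suffice, with the second chosen as small as we like after the first.

**Lemma 4.** *Let $T$ be a dense subgroup of a compact torus $E$, consisting of elements of finite order. Let $a\in T$ have order a power of a prime $p$. Then every neighbourhood of $0$ contains some $x\in T$ with the following property: every neighbourhood of $0$ contains some $y\in T$ with $a\in\langle x,y\rangle$.*

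*Proof.* The $p$-primary part $T_p$ is a subgroup of $(\mathbb Z/p^\infty)^{\dim E}$. Hence $T_p=F\oplus P$ with $F$ finite and $P$ divisible. The subgroup $|F|\,T$ is dense in $|F|\,E=E$. So we can choose $x=a+|F|t$, with $t\in T$, arbitrarily close to $0$.

The $p$-primary component of $x$ is a multiple of $x$, and it equals $a+b$ for some $b\in P$. If $b=0$, take $y=0$. Otherwise $b$ lies in a subgroup $Q\cong\mathbb Z/p^\infty$ of $P$. Since $Q$ is an infinite subgroup of a compact group, every neighbourhood of $0$ contains infinitely many of its elements. All but finitely many $y\in Q$ satisfy $b\in\langle y\rangle$. ∎

Fix a chain $(\Gamma_\ell)$, and call a subgroup *open* if it contains some $\Gamma_\ell$. For an open subgroup $H$, the group $H^*=\operatorname{Hom}(H,\mathbb R/\mathbb Z)$ is a compact abelian Lie group. Define:

* $T(H)\subset H^*$, the group of characters with open kernel;
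* $E(H)$, the identity component of the closure of $T(H)$;
* $T^0(H)=T(H)\cap E(H)$.

The torus $E(H)$ is open in the closure of $T(H)$. So $T^0(H)$ is a dense torsion subgroup of $E(H)$.

Call the chain *flexible at $\ell$* if $\Gamma_{\ell+1}$ is the intersection of the kernels of finitely many elements of $T^0(\Gamma_\ell)$.

**Proposition 5.** *Let $q\ge2$. Suppose that the chain is flexible at every $\ell\ge\ell_0$, and that $M_{\ell_0}\to M$ is obtained by finitely many rotation steps. Then $\mathcal S$ has a distal $C^\infty$ plug. If $\ell_0=0$, it has distal $C^\infty$-small plugs.*

*Proof.* Fix $r\in\mathbb N$ and $\varepsilon>0$, and begin with the given steps. Every later step will be a rotation step satisfying
$$\|\Omega_{j+1}-\Omega_j\|_{C^{r+j}}<\varepsilon2^{-j-1}. \tag{2}$$

Suppose that $j$ steps have been made, and that $H_j=\pi_1N_j$ is an open subgroup of $\Gamma_\ell$ for some $\ell\ge\ell_0$. Taking periods modulo $\mathbb Z$ maps each neighbourhood of $0$ in the space of harmonic one-forms on $N_j$ onto a neighbourhood of $0$ in $H_j^*$. The restriction map $\Gamma_\ell^*\to H_j^*$ is continuous. So, by (∗), every $\chi\in T^0(\Gamma_\ell)$ sufficiently close to $0$ gives a rotation step that satisfies (2) and has
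$$H_{j+1}=H_j\cap\ker\chi .$$
This subgroup is again open.

Write $\Gamma_{\ell+1}=\bigcap_i\ker a_i$ with finitely many $a_i\in T^0(\Gamma_\ell)$. Replacing the $a_i$ by their primary components, we may assume that each has prime-power order.

Apply Lemma 4 to $a_1$. Choose $x$ small enough for the present step, and make that step. Then choose $y$ small enough for the following step, and make it. We obtain
$$H_{j+2}\subset\ker x\cap\ker y\subset\ker a_1 .$$
Treat the other $a_i$ in turn. After finitely many steps we reach an open subgroup of $\Gamma_{\ell+1}$, and we continue with $\ell+1$.

The chain $(H_j)$ is equivalent to $(\Gamma_\ell)$, and (2) gives $C^\infty$ convergence. Lemmas 1 and 2 produce the plug. If $\ell_0=0$, then $\|\Omega\|_{C^r}<\varepsilon$. ∎

**Proof of Theorem B.** Each $\Gamma_{\ell+1}$ is a proper characteristic subgroup of finite index in $\Gamma_\ell$. Let $\varphi\in\operatorname{Hom}(\Gamma_\ell,\mathbb Z)$ and $m_i=n_\ell\cdots n_{\ell+i-1}$. By induction, $\varphi(\Gamma_{\ell+i})\subset m_i\mathbb Z$. So $T(\Gamma_\ell)$ contains all multiples of $\varphi/m_i$ modulo $\mathbb Z$.

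Since $m_i\to\infty$, the closure of $T(\Gamma_\ell)$ contains the connected group $\{t\varphi \bmod \mathbb Z:t\in\mathbb R\}$. Hence $\varphi/n_\ell\in T^0(\Gamma_\ell)$. Letting $\varphi$ run over a basis shows that the chain is flexible at every $\ell$. Apply Proposition 5. ∎

**Proof of Theorem A.** Identify $\mathbb R^k$ with the constant one-forms on $\mathbb T^k$, and put
$$A_\ell=\{\alpha\in\mathbb R^k:\alpha(\Gamma_\ell)\subset\mathbb Z\}.$$
Then $T(\mathbb Z^k)=\bigcup_\ell A_\ell/\mathbb Z^k$. Let $V\subset\mathbb R^k$ be the Lie algebra of $E(\mathbb Z^k)$. The groups $A_\ell\cap V$ form an increasing sequence of lattices in $V$ with dense union.

The closure of $T(\mathbb Z^k)$ has finitely many components. Choose $\ell_0$ such that $A_{\ell_0}/\mathbb Z^k$ meets all of them. Then
$$A_{\ell'}=A_\ell+(A_{\ell'}\cap V)\qquad(\ell'\ge\ell\ge\ell_0). \tag{3}$$

*(a)* Restriction maps $T^0(\mathbb Z^k)$ into $T^0(\Gamma_\ell)$. So (3) shows that the chain is flexible at every $\ell\ge\ell_0$. The rotation steps of the vectors in a basis of $A_{\ell_0}$ lead from $M$ to $M_{\ell_0}$. Now apply Proposition 5.

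The closure of $T(\mathbb Z^k)$ is the Pontryagin dual of $\mathbb Z^k/\bigcap\Gamma_\ell$. If this quotient is torsion-free, its dual is connected and we can take $\ell_0=0$. In general its torsion subgroup is finite, so $\Gamma_{\ell}/\bigcap_i\Gamma_i$ is torsion-free for large $\ell$.

*(b)* The covering radius $r_\ell$ of $A_\ell\cap V$ in $V$ tends to zero. By (3), for $\ell\ge\ell_0$ every class in $A_{\ell+1}/A_\ell$ has a representative of norm at most $r_\ell$. By Lemma 3(i) and (iii), the cover $M_{\ell+1}\to M_\ell$ is $c_0r_\ell$-slow. In the same way, each of the finitely many earlier covers is $\varepsilon$-slow for some finite $\varepsilon$. All the steps used are composites of rotation steps. Apply Lemma 3(iv) and Lemma 2.

*(c)* First reach $M_{\ell_0}$ as in (a). Suppose we have reached $M_\ell$, and let $d=\dim V\le k$. Given $\delta>0$, for large $\ell'>\ell$ the lattice $A_{\ell'}\cap V$ contains $d$ independent vectors of norm less than $\delta$. It therefore has a basis $\alpha_1,\dots,\alpha_d$ of vectors of norm less than $d\delta$.

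By (3), the rotation step of $(\alpha_1,\dots,\alpha_d)$ has cover $M_{\ell'}\to M_\ell$. By (∗), it satisfies (2) when $\delta$ is small. Iterate, and apply Lemmas 1 and 2. ∎

## 4. The universal solenoid: Theorem C

Take $q=2$ and fix $\varepsilon>0$. Call a finite cover *accessible* if its group contains the group of an $\varepsilon$-slow cover of the same base. By Lemma 3(i) and (ii), composites of accessible covers are accessible.

We also use steps over finite graphs with edges of length one. There we require the data to be smooth on edges and $\Theta$ to vanish near the vertices. Lemma 3(i) and (iii) hold with the same proofs, and (ii) holds whenever the pulled-back data are again of the required kind.

Over a graph or a closed orientable surface, $H_1$ is torsion-free. So every finite cyclic cover is defined by a closed form $\omega$ with rational periods. Replacing $\omega$ by $\omega/m$ for a large integer $m$ shows that this cover is accessible. Hence *every finite tower of cyclic covers is accessible*.

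**Lemma 6.** *Every finite cover of a finite connected graph $Y$ is accessible.*

*Proof.* It suffices to treat a component of a principal $G$-cover $P\to Y$, with $G$ finite. Such a cover, possibly disconnected, is described by labelling the oriented edges of $Y$ with elements of $G$.

Let $\mathcal R$ be the rose with one petal labelled by each $g\in G$. Its $G$-cover is $c_G$-slow for some finite $c_G$. To see this, choose distinct points $z_h$, for $h\in G$, in the punctured open disc. Over the petal $g$, choose a smooth collision-free motion in the punctured disc, stationary near its ends, that takes every $z_h$ to $z_{hg}$. Translate small discs along with the moving points. Extend their velocities to a divergence-free field by cutting off the corresponding linear Hamiltonians.

Choose $m$ with $2c_G/m\le\varepsilon$. Free groups are residually finite $2$-groups. So, after passing to a tower of cyclic covers, we may assume that $Y$ has girth greater than $2m$.

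Number the edges $e_1,\dots,e_N$. Let $P_i$ be the principal $G$-cover obtained by keeping the labels of $e_1,\dots,e_i$ and replacing all others by $1$. Thus $P_0$ is trivial and $P_N=P$. Let $W$ be a component of $P_{i-1}$. By induction on $i$, it suffices to show that each component of the pullback of $P_i$ to $W$ is $\varepsilon$-slow over $W$.

The pullback of $P_{i-1}$ to $W$ is trivial, and $P_i$ agrees with $P_{i-1}$ away from $e_i$. So the pullback of $P_i$ is described by labels that equal $1$ except on the lifts of $e_i$.

Let $\mathcal T\subset Y$ be the union of the non-backtracking paths of length at most $m$ that begin with the oriented edge $e_i$. By the girth assumption, $\mathcal T$ is a rooted tree. It meets the rest of $Y$ only at its root and at vertices of depth $m$. Its lifts to $W$ are disjoint, and each contains exactly one lift of $e_i$.

Define $f:W\to\mathcal R$ as follows. On a lifted tree whose first edge has label $g$, send a point at depth $t$ to the point with parameter $t/m$ on the petal $g$. Send everything else to the vertex. This map is continuous. Interpolating between $t/m$ and $\min(t,1)$ shows that $f$ pulls the $G$-cover of $\mathcal R$ back to the required cover of $W$.

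Reparametrize $f$ on each edge so that it is constant near the vertices and $2/m$-Lipschitz. Lemma 3(ii) finishes the proof. ∎

We use the following result of Dunfield and Thurston [DT, Theorem 6.20].

> For a finite group $G$ and all sufficiently large $g$, two epimorphisms $\pi_1\Sigma_g\to G$ with the same class in $H_2(G;\mathbb Z)$ differ by a mapping class and an automorphism of $G$.

**Proof of Theorem C(a).** Let $Z$ be a finite cover of $\Sigma$, and let $c$ be a homomorphism from $\pi_1Z$ to a finite group. We claim that the cover with group $\ker c$ is accessible, for every $\varepsilon>0$.

We may replace $Z$ by any tower of cyclic covers. Choose one for which $G=c(\pi_1Z)$ is as small as possible. A further cyclic cover of degree $m$ has the same image $G$, and it multiplies the class $c_*[Z]\in H_2(G;\mathbb Z)$ by $m$. So we may assume that this class is zero and that the genus $g$ is as large as we wish.

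Choose $g$ disjoint annuli in $Z$ with connected complement. Project them onto the petals of a rose $Y$ and collapse the complement to the vertex. This gives a $\pi_1$-surjective Lipschitz map $f:Z\to Y$. Every epimorphism $\pi_1Z\to G$ that factors through $f_*$ has class zero, and such epimorphisms exist for large $g$. By the quoted theorem, after composing $f$ with a diffeomorphism we may assume that $c$ factors through $f_*$.

Steps over $Y$ pull back to smooth steps over $Z$, because they are trivial near the vertex. Apply Lemma 6 with $\varepsilon/\operatorname{Lip}(f)$ in place of $\varepsilon$, and pull back. This proves the claim.

Now list the finite-index normal subgroups of $\pi_1\Sigma$. Inductively choose an $\varepsilon/(j+1)$-slow cover $N_{j+1}\to N_j$ whose group lies in the $j$-th subgroup of the list. Apply Lemma 3(iv). ∎

**Proof of Theorem C(b).** We use iterated commutators, following Ghys [G]; for the $C^2$ setting compare [ER].

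Suppose that the permutation group of $\Gamma/\Gamma_\ell$ is not solvable. Then it contains a nontrivial perfect subgroup $G$. Express each $g\in G$ as a product $w_g$ of commutators of elements of $G$. Choose lifts $\gamma_g^{0}\in\Gamma$, and put $\gamma_g^{j+1}=w_g\big((\gamma_h^{j})_{h\in G}\big)$. Every $\gamma_g^j$ is a lift of $g$.

Extend the holonomy maps of a plug by the identity to $\mathbb R^q$. For $i=0,1,2$, let $a_{i,j}$ be the maximum of $\|D^i(f-\mathrm{id})\|_\infty$ over the holonomy maps $f$ of the elements $\gamma_g^j$. There is a constant $C$, independent of the plug, such that
$$a_{1,j}\le C(a_{0,j}a_{2,j})^{1/2},$$
and such that, whenever $a_{1,j}\le\frac12$,
$$a_{0,j+1}\le Ca_{0,j}a_{1,j},\qquad a_{2,j+1}\le Ca_{2,j}.$$
The first inequality is Landau's. The second follows from $\|ff'-f'f\|_\infty\le2a_{0,j}a_{1,j}$, and the third from the chain rule.

So $x_j=a_{0,j}a_{2,j}$ satisfies $x_{j+1}\le C^3x_j^{3/2}$ while it is small. For a sufficiently $C^2$-small plug, it follows that $x_j\to0$, then that $a_{1,j}\to0$, and then that $a_{0,j}\to0$.

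But for $g\ne1$, the element $\gamma_g^j$ nontrivially permutes the disjoint compact pieces of $X\subset D$ indexed by $\Gamma/\Gamma_\ell$. So $a_{0,j}$ is bounded below by a positive constant. This is a contradiction. ∎

## 5. The obstruction: Theorem D

Let $X=\varprojlim\Gamma/\Gamma_\ell$ for an expanding chain in a finitely generated group $\Gamma$. Let $\mu$ be its invariant probability measure, which has no atoms. The fibres of $X\to\Gamma/\Gamma_\ell$ will be called *$\ell$-cells*, and $\mathbb E_\ell$ denotes averaging over them.

Apply the expansion inequality to the level sets of a function on $\Gamma/\Gamma_\ell$, above and below a median. Such functions are dense in $L^1(\mu)$ as $\ell$ varies. With $\kappa=2|S|/h$ we obtain
$$\Big\|f-\int f\,d\mu\Big\|_1\le\kappa\max_{s\in S}\|f\circ s-f\|_1\qquad(f\in L^1(\mu)). \tag{4}$$

**Proposition 7.** *There is no topological embedding $X\subset\mathbb R^q$ for which each $s\in S$ has a continuous map $B_s:X\to GL_q(\mathbb R)$ satisfying*
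$$sy-sx=B_s(x)(y-x)+o(|y-x|) \tag{5}$$
*uniformly for $x,y\in X$.*

*Proof.* Suppose there is such an embedding, and let $L\ge2$ bound all $\|B_s^{\pm1}\|$. Regard the position $x$ as an $\mathbb R^q$-valued function on $X$, and define
$$w_\ell=x-\mathbb E_\ell x,\qquad \sigma_\ell=(\mathbb E_\ell|w_\ell|^2)^{1/2}>0,\qquad e_\ell=w_\ell/\sigma_\ell .$$
These functions are continuous, and
$$\mathbb E_\ell e_\ell=0,\qquad\mathbb E_\ell|e_\ell|^2=1. \tag{6}$$
We will show that, along a sequence of levels, $e_\ell$ is $L^2$-close to a function that is constant on $\ell$-cells. This contradicts (6).

Fix $s\in S$ and an $\ell$-cell $C$, and let $B$ be the value of $B_s$ at some point of $C$. The diameters of the cells tend to zero. So there are numbers $\eta_\ell\to0$, independent of $s$ and $C$, with
$$|sx-sy-B(x-y)|\le\eta_\ell|x-y|\qquad(x,y\in C).$$
Averaging over $y\in C$ gives
$$|w_\ell(sx)-Bw_\ell(x)|\le\eta_\ell\big(|w_\ell(x)|+\sigma_\ell(x)\big). \tag{7}$$
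Take $L^2$ norms on $C$. For large $\ell$, the constant $\lambda=\sigma_\ell(sx)/\sigma_\ell(x)$ then lies in $[1/(2L),2L]$. Putting $A=B/\lambda$, we have on $C$
$$\|A\|\le2L^2,\qquad |e_\ell\circ s-Ae_\ell|\le2L\eta_\ell(1+|e_\ell|). \tag{8}$$

**Step 1: the functions $e_\ell$ have negligible tails.** We prove that
$$\int\big(|e_\ell|^2-2q\big)_+\,d\mu\longrightarrow0. \tag{9}$$

Drop the index $\ell$. The matrix $Q=\mathbb E(ee^{\mathsf T})$ is positive semidefinite with trace one. For $0<t\le1$, put
$$f_t=\big\langle(Q+tI)^{-1}e,\,e\big\rangle .$$
Then
$$f_t\ge\tfrac12|e|^2,\qquad\int f_t=\int\operatorname{tr}\big((Q+tI)^{-1}Q\big)\le q .$$

By (8), $Q\circ s=AQA^{\mathsf T}+O(\eta)$. With $K=4L^4$, we also have
$$A^{\mathsf T}(AQA^{\mathsf T}+tI)^{-1}A=\big(Q+t(A^{\mathsf T}A)^{-1}\big)^{-1}\le\big(Q+(t/K)I\big)^{-1}.$$
Together with (8), these give
$$f_t\circ s\le f_{t/K}+O_t(\eta)\,(1+|e|^2).$$

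Fix an integer $m\geq1$ and let $F=\frac1m\sum_{i=0}^{m-1}f_{K^{-i}}$. The last inequality telescopes to
$$F\circ s-F\le\tfrac1m f_{K^{-m}}+O_m(\eta)\,(1+|e|^2).$$
The left side has integral zero, so $\|F\circ s-F\|_1\le2q/m+O_m(\eta)$. Moreover $(|e|^2-2q)_+\le2(F-\int F)_+$. By (4), the upper limit of the integrals in (9) is at most $4\kappa q/m$. Since $m$ is arbitrary, (9) follows.

**Step 2: normalization.** Write $o_\mu(1)$ for a sequence of functions tending to zero in measure. Write $O_\mu(1)$ for a sequence $(g_j)$ with
$$\lim_{R\to\infty}\limsup_j\mu(|g_j|>R)=0.$$
Put
$$\tau_\ell=\sigma_\ell\exp\Big(-\int\log\sigma_\ell\,d\mu\Big),\qquad v_\ell=\tau_\ell e_\ell .$$
By (4) and the bound on $\lambda$, we have $\|\log\tau_\ell\|_1\le\kappa\log(2L)$ for large $\ell$. So $\tau_\ell$, $\tau_\ell^{-1}$ and $v_\ell$ are $O_\mu(1)$. Since $v_\ell$ is a constant multiple of $w_\ell$, (7) and the continuity of $B_s$ give
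$$v_\ell\circ s=B_sv_\ell+o_\mu(1). \tag{10}$$

**Step 3: a maximal independent family.** Let $r\in\{0,\dots,q\}$ be maximal such that there are sequences $\ell_1(j),\dots,\ell_r(j)\to\infty$ for which
$$W_j=|v^1_j\wedge\dots\wedge v^r_j|,\qquad v_j^i=v_{\ell_i(j)},$$
is not $o_\mu(1)$. For $r=0$ we set $W_j=1$. After passing to a subsequence, there is $\delta>0$ with $\mu(W_j>\delta)>\delta$ for all $j$. We claim that
$$1/W_j=O_\mu(1). \tag{11}$$

By (10), $W_j\circ s=W_j'+o_\mu(1)$, where $L^{-q}W_j\le W_j'\le L^qW_j$. Let $\phi_m(t)$ equal $1$ for $t\le e^{-2m}$, equal $0$ for $t\ge e^{-m}$, and be affine in $\log t$ in between. This function is bounded and uniformly continuous. Therefore
$$\limsup_j\|\phi_m(W_j)\circ s-\phi_m(W_j)\|_1\le\frac{q\log L}{m}.$$
If $e^{-m}\le\delta$, then $\phi_m(W_j)$ vanishes on a set of measure greater than $\delta$. So the left side of (4) for this function is at least $\delta\int\phi_m(W_j)$. It follows that
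$$\limsup_j\mu(W_j\le e^{-2m})\le\frac{\kappa q\log L}{\delta m},$$
which proves (11).

**Step 4: a much finer level.** By continuity, we can choose $\ell(j)\ge j$ so large that
$$|v_j^i-\mathbb E_{\ell(j)}v_j^i|\le1/j\qquad(1\le i\le r). \tag{12}$$
By maximality of $r$,
$$v_j^1\wedge\dots\wedge v_j^r\wedge v_{\ell(j)}=o_\mu(1).$$
Project $v_{\ell(j)}$ orthogonally onto the span of the $v^i_j$. By (11) and Cramer's rule,
$$v_{\ell(j)}=\sum_i a_j^iv_j^i+o_\mu(1), \tag{13}$$
with measurable coefficients $a_j^i=O_\mu(1)$. We set these coefficients to zero where $W_j=0$.

Compose (13) with $s$, use (10), multiply by $B_s^{-1}$, and subtract (13). The result is
$$\sum_i(a_j^i\circ s-a_j^i)\,v_j^i=o_\mu(1).$$
By (11) and Cramer's rule again, $a_j^i\circ s-a_j^i=o_\mu(1)$.

Apply (4) to the bounded function $\arctan a_j^i$. It differs from its mean by $o_\mu(1)$. Since $a_j^i=O_\mu(1)$, these means stay away from $\pm\pi/2$. Hence $a_j^i=c_j^i+o_\mu(1)$ for bounded constants $c_j^i$.

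Now (12), (13) and $\tau_{\ell(j)}^{-1}=O_\mu(1)$ give
$$e_{\ell(j)}=g_j+o_\mu(1),\qquad g_j=\tau_{\ell(j)}^{-1}\sum_ic_j^i\,\mathbb E_{\ell(j)}v_j^i .$$
The function $g_j$ is constant on $\ell(j)$-cells.

Let $\pi$ be the nearest-point projection of $\mathbb R^q$ onto the ball of radius $\sqrt{2q}$. It is bounded and $1$-Lipschitz, so $\|\pi e_{\ell(j)}-\pi g_j\|_2\to0$. By (9), $\|e_{\ell(j)}-\pi e_{\ell(j)}\|_2\to0$. Thus
$$\|e_{\ell(j)}-\pi g_j\|_2\to0 .$$
But by (6), $e_{\ell(j)}$ has norm one and is orthogonal to $\pi g_j$. This is a contradiction. ∎

**Lemma 8.** *Suppose that a continuous injection $\iota$ maps the leaves of a solenoid $\mathcal S$ into the $n$-dimensional leaves of a $C^1$ foliation of codimension $q$. Then the fibre $X$ embeds in $\mathbb R^q$ so that (5) holds for every $s\in\Gamma$.*

*Proof.* Let $x\in X$, and let $(\xi,\zeta)$ be a foliation chart at $\iota(x)$, with values in $\mathbb R^n\times\mathbb R^q$. Choose a product neighbourhood $\Delta\times C$ of $x=(0,x)$ that $\iota$ maps into this chart. Here $\Delta$ is a closed $n$-ball and $C\subset X$ is clopen.

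A leaf meets the chart in countably many plaques. So $\zeta\iota$ is constant on each $\Delta\times\{c\}$, and $\xi_c=\xi\iota(\cdot,c)$ is injective. In particular, $\xi_x$ has degree $\pm1$ at the point $\xi_x(0)$. By stability of the degree, this point lies in $\xi_c(\Delta)$ for all $c$ near $x$. If two such values of $c$ had the same transverse coordinate, the images of their discs would meet. Hence $c\mapsto\zeta\iota(0,c)$ is injective near $x$.

Partition $X$ into finitely many clopen sets on which such maps are injective, and translate their images apart. This embeds $X$ in $\mathbb R^q$.

Represent $s\in\Gamma$ by a loop in $M$. Its lifts starting near $x$ are uniformly close to its lift starting at $x$. Their images therefore pass through one finite chain of foliation charts. So, near $x$, the map $s$ is the restriction of a holonomy map, which is a local $C^1$ diffeomorphism of $\mathbb R^q$.

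Take a finite clopen partition of $X$ with one such diffeomorphism on each piece, and let $B_s$ be its derivative on that piece. Compactness gives (5). ∎

Theorem D follows from Lemma 8 and Proposition 7. Condition (5) passes to subgroups and to closed invariant subsets, so we have proved slightly more.

**Corollary 9.** *The conclusion of Theorem D holds if some finitely generated subgroup $\Lambda\le\Gamma$ has a closed invariant subset of $X$ on which its action is conjugate to the action defined by an expanding chain in $\Lambda$.*

## 6. The fibre does not decide: Theorem E

Let $\Lambda_\ell$ be the principal congruence subgroup of level $3^{\ell+1}$ in $SL_3(\mathbb Z)$, and let $\Lambda=\Lambda_0$. Each quotient $\Lambda_\ell/\Lambda_{\ell+1}$ is an abelian $3$-group. The chain is expanding because $\Lambda$ has property (T). Put $\overline\Lambda=\varprojlim\Lambda/\Lambda_\ell$.

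Let $\Lambda$ be generated by $d\ge2$ elements, and let $\Gamma=\pi_1\Sigma_d$. Choose an epimorphism $f:\Gamma\to\Lambda$, and define
$$\Delta_\ell=f^{-1}(\Lambda_\ell),\qquad\Gamma_0=\Gamma,\qquad\Gamma_{\ell+1}=[\Gamma_\ell,\Gamma_\ell]\Gamma_\ell^2\cap\Delta_{\ell+1}.$$
These subgroups are normal. Since $\Gamma_\ell\subset\Delta_\ell$, each $\Gamma_\ell/\Gamma_{\ell+1}$ is finite abelian.

For $\varphi\in\operatorname{Hom}(\Gamma_\ell,\mathbb Z)$ we have $\varphi(\Gamma_{\ell+i})\subset2^i\mathbb Z$. So $T(\Gamma_\ell)$ is dense in the torus $\Gamma_\ell^*$, and $T^0(\Gamma_\ell)=T(\Gamma_\ell)$. The chain is therefore flexible at every level. By Proposition 5, its solenoid has a $C^\infty$ plug of codimension two. Let $\mathcal K=\varprojlim\Gamma/\Gamma_\ell$ be its fibre.

The group $\Delta_{\ell+1}/\Gamma_{\ell+1}$ embeds in $\Delta_\ell/[\Gamma_\ell,\Gamma_\ell]\Gamma_\ell^2$. By induction, every $\Delta_\ell/\Gamma_\ell$ is a $2$-group. So the surjection $\mathcal K\to\overline\Lambda$ has a pro-$2$ kernel. A Sylow pro-$3$ subgroup $P$ of $\mathcal K$ therefore maps isomorphically onto $\overline\Lambda$. In particular, $P$ contains a dense copy of $\Lambda$.

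Let $\Sigma'=\Sigma_d\#\Sigma_d$. Its fundamental group maps onto the free product $\Gamma*F_d$. Define $\phi_1,\phi_2:\pi_1\Sigma'\to\mathcal K$ through this quotient, as follows.

* Both restrict to the natural map on $\Gamma$.
* The map $\phi_1$ is trivial on $F_d$.
* The map $\phi_2$ sends $F_d$ onto the copy of $\Lambda$ in $P$.

Both maps have dense image, so each defines a McCord solenoid over $\Sigma'$ with fibre $\mathcal K$.

The first solenoid is the pullback of the one above under a smooth pinching map $\Sigma'\to\Sigma_d$. So it has a $C^\infty$ plug of codimension two.

For the second, take the subgroup of $\pi_1\Sigma'$ generated by lifts of the generators of $F_d$. It acts on the closed set $P\subset\mathcal K$ as $\Lambda$ acts on $\overline\Lambda$. By Corollary 9, this solenoid embeds in no $C^1$ foliation. ∎

## 7. What remains open

Theorem A does not decide whether every toral *presentation*, with none of its levels omitted, embeds in a $C^\infty$ foliation. Theorem C(b) concerns only small plugs. It suggests a corrected form of the Clark–Hurder conjecture, which I do not prove: the fibre of a McCord solenoid in a $C^2$ foliation has an open *prosolvable* subgroup.
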